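# The STV characterization for party elections with thresholds, from one inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delemazure, Freeman, Lang, Laslier and Peters proved that a party selection rule satisfying inclusion of direct winners and independence of definitely losing parties equals the single transferable vote (STV) on all generic profiles. Their proof is an induction on the number of parties, with three cases in the inductive step. We give a direct proof: one inequality shows that the rule's own outcomes at thresholds $0,1,\dots,\tau$ form the STV count. The same inequality determines all rules that satisfy the two axioms, with no genericity assumption.

## 1. The theorem

We use the model of [1]. A *profile* $P$ consists of a finite set $C$ of parties and $n$ voters, each of whom strictly ranks a possibly empty subset of $C$. For $S\subseteq C$, the profile $P|_S$ is obtained by deleting the parties outside $S$ and keeping all voters. The *score* of $c\in S$ is
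$$
s_S(c)=\text{the number of voters who rank $c$ first in } P|_S .
$$
An empty ballot has no first choice. A *plurality loser* of $S$ is a party of $S$ that minimizes $s_S$. The profile is *generic* if every nonempty $S\subseteq C$ has exactly one plurality loser.

A *threshold* is an integer $\tau$ with $0\le\tau\le n$. A set $S$ is *$\tau$-feasible* if $s_S(c)\ge\tau$ for all $c\in S$. A *party selection rule* $f$ assigns to each profile $P$ and threshold $\tau$ a $\tau$-feasible set $f(P,\tau)\subseteq C$.

The rule **STV** starts with $S=C$. While $S$ is not $\tau$-feasible, it deletes a plurality loser of $S$, breaking ties by a fixed order. It then returns $S$. We call the sequence of sets it visits the *STV count*.

The two axioms are required for all profiles and thresholds.

- **(D) Inclusion of direct winners.** If at least $\tau$ voters rank $c$ first in $P$, then $c\in f(P,\tau)$.
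- **(I) Independence of definitely losing parties.** If $\tau\le\tau'$ and $S=f(P,\tau)$, then $f(P,\tau')=f(P|_S,\tau')$.

**Theorem 1** (Delemazure, Freeman, Lang, Laslier and Peters [1, §4.3]). *If a party selection rule $f$ satisfies (D) and (I), then $f(P,\tau)=\mathrm{STV}(P,\tau)$ for every generic profile $P$ and every threshold $\tau$.*

## 2. Previous work and what is new

The body of [1] contains two theorems: Theorem 1, which we take as its main theorem, and a characterization of the rule "direct winners only".

The only earlier proof of Theorem 1 known to us is the one in [1]. It is an induction on the number of parties, over all generic profiles. After the one-party base case, it takes the plurality loser $c$ of $C$, with score $s$, and treats three cases.

1. For $\tau\le s$, both rules select $C$.
2. For $\tau=s+1$, all parties other than $c$ are direct winners and $C$ is infeasible, so both rules select $C\setminus\{c\}$.
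3. For $\tau>s+1$, the second case and (I) reduce the problem to $P|_{C\setminus\{c\}}$. This profile is again generic, so the inductive hypothesis and the recursion for STV finish the proof.

Freeman, Brill and Conitzer [2] and Lederer [3] characterize STV as a method of ranking candidates, using a related independence axiom. Their models have no thresholds, and they do not treat Theorem 1.

This note makes two contributions.

- **A simpler proof of Theorem 1 (Section 3).** The base case, the inductive hypothesis and the three cases are replaced by one inequality. The proof uses only the definitions above.
- **An exact characterization on all profiles (Section 4).** The rules satisfying (D) and (I) are precisely the versions of STV that delete, in each round, a nonempty set of plurality losers determined by the current profile.

For completeness, Section 5 shortens the proof of the other characterization in [1]. The idea there remains that of [1].

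## 3. Proof of Theorem 1

Fix $P$ and $\tau$, and put $F_t=f(P,t)$. We show that $F_0,F_1,\dots,F_\tau$, with repetitions omitted, is the STV count at threshold $\tau$.

By (D), $F_0=C$. For $t<\tau$, axiom (I) gives $F_{t+1}=f(P|_{F_t},t+1)\subseteq F_t$. Any party $c\in F_t\setminus F_{t+1}$ satisfies
$$
s_{F_t}(c)\;\le\; t\;\le\;\min_{d\in F_t}s_{F_t}(d). \tag{$*$}
$$
The left inequality is (D) for $P|_{F_t}$ at threshold $t+1$. The right one is the $t$-feasibility of $F_t$.

So $c$ is a plurality loser of $F_t$, and $F_t$ is not $\tau$-feasible, since $t<\tau$. By genericity $c$ is unique. Thus every change in the sequence is exactly the step that STV takes from that set. The sequence starts at $C$ and ends at the $\tau$-feasible set $F_\tau$, where STV stops. $\qquad\blacksquare$

**Why the cases disappear.** The proof in [1] computes the outcome of $f$ from the profile. It must therefore locate the threshold at which the plurality loser leaves, prove that it does leave, and treat the thresholds on either side. We only check that a party which leaves is the one STV would delete. That enough parties have left by the end is automatic, because $f(P,\tau)$ is feasible.

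**What is used.** Axiom (I) is needed only for consecutive thresholds. Threshold $0$, which [1] allows, is only a convenience. If it is excluded, define $F_0=C$. Then $F_1=f(P|_{F_0},1)$ holds trivially, and the rest of the proof is unchanged.

## 4. Removing genericity

This section is not needed for Theorem 1. It uses the fact that $(*)$ was derived without genericity.

A *tie policy* $L$ assigns to each profile $Q$ with at least one party a nonempty set $L(Q)$ of plurality losers of its party set. The rule $\mathrm{STV}_L$ starts with $S=C$ and, while $S$ is not $\tau$-feasible, replaces $S$ by $S\setminus L(P|_S)$. It terminates because the empty set is feasible. Ordinary STV is the case in which $L$ picks one loser by a fixed order.

**Theorem 2.** *A party selection rule satisfies (D) and (I) if and only if it equals $\mathrm{STV}_L$ for some tie policy $L$.*

*Proof.* Suppose $f$ satisfies (D) and (I). For a profile $Q$ with party set $A\ne\emptyset$, $n$ voters and lowest score $\mu<n$, put
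$$
L(Q)=A\setminus f(Q,\mu+1).
$$
This set is nonempty because $A$ is not $(\mu+1)$-feasible. It consists of plurality losers by (D). If $\mu=n$, let $L(Q)$ be the set of all plurality losers. Then $L$ is a tie policy.

Fix any $P$ and $\tau$, and put $F_t=f(P,t)$ as before. Whenever $t<\tau$ and $F_{t+1}\ne F_t$, inequality $(*)$ says that the lowest score in $P|_{F_t}$ is exactly $t$. Since $t<\tau\le n$, the set $F_t$ is not $\tau$-feasible, and
$$
F_{t+1}=f(P|_{F_t},t+1)=F_t\setminus L(P|_{F_t}).
$$
So every change in the sequence is a step of $\mathrm{STV}_L$. The sequence starts at $C$ and ends at a $\tau$-feasible set, so $f(P,\tau)=\mathrm{STV}_L(P,\tau)$.

Conversely, let $L$ be any tie policy. The rule $\mathrm{STV}_L$ deletes only parties whose current score is below $\tau$, and deletions never lower the score of a remaining party. This gives (D).

For (I), iterate $S\mapsto S\setminus L(P|_S)$ from $C$ all the way to $\emptyset$. As observed for ordinary STV in [1, §4.3], the resulting chain does not depend on the threshold. Its first $\tau$-feasible member is $W=\mathrm{STV}_L(P,\tau)$. If $\tau'\ge\tau$, no member before $W$ is $\tau'$-feasible. From $W$ onward, the chain is the chain of $P|_W$, because $(P|_W)|_S=P|_S$ for $S\subseteq W$. Hence $\mathrm{STV}_L(P,\tau')=\mathrm{STV}_L(P|_W,\tau')$. $\qquad\blacksquare$

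In particular, the conclusion of Theorem 1 holds whenever the STV count for the given $P$ and $\tau$ meets no tie, even if $P$ is not generic.

Simultaneous deletions cannot be left out of Theorem 2. Take two voters with ballots $a\succ b$ and $b\succ a$, and let $\tau=2$. The rule that deletes all plurality losers at once satisfies (D) and (I) and returns $\emptyset$. Deleting one loser at a time returns $\{a\}$ or $\{b\}$.

## 5. The companion characterization

The rule *direct winners only* is
$$
\mathrm{DO}(P,\tau)=\{c\in C: s_C(c)\ge\tau\}.
$$
Its outcome is feasible because deletions never lower the score of a remaining party. Write $P_1+P_2$ for the concatenation of two profiles on the same parties.

- **(R) Reinforcement for winning parties.** If $c\in f(P_1,\tau_1)$ and $c\in f(P_2,\tau_2)$, then $c\in f(P_1+P_2,\tau_1+\tau_2)$.

**Theorem 3** ([1, §4.5]). *DO is the only party selection rule satisfying (D) and (R).*

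As in [1], we add ballots that make all other parties direct winners. We add them at threshold $0$, so the threshold stays fixed.

*Proof.* DO satisfies (D) by definition, and (R) because first-place counts add.

Let $f$ satisfy both axioms. By (D), $\mathrm{DO}(P,\tau)\subseteq f(P,\tau)$. For the reverse inclusion, take $c\in f(P,\tau)$. Let $Q$ consist of $\tau$ ballots ranking only $d$, for each party $d\neq c$. By (D), $c\in f(Q,0)$, so (R) gives $c\in f(P+Q,\tau)$. (If $Q$ has no ballots, this last statement holds trivially.) Every other party lies in $f(P+Q,\tau)$ by (D). Thus $C$ is $\tau$-feasible in $P+Q$, and at least $\tau$ voters there rank $c$ first. All of them belong to $P$, so $c\in\mathrm{DO}(P,\tau)$. $\qquad\blacksquare$

## References

[1] T. Delemazure, R. Freeman, J. Lang, J.-F. Laslier and D. Peters. *Reallocating Wasted Votes in Proportional Parliamentary Elections with Thresholds.* arXiv:2503.17156, 2025. Section numbers and comparisons refer to the arXiv version.

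[2] R. Freeman, M. Brill and V. Conitzer. *On the Axiomatic Characterization of Runoff Voting Rules.* Proceedings of the 28th AAAI Conference on Artificial Intelligence, 2014. doi:10.1609/aaai.v28i1.8827.

[3] P. Lederer. *Characterizations of Sequential Scoring Rules in Rank Aggregation.* arXiv:2612.04276, 2026.
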